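\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\def\bm{\mathbf{M}}
\def\bp{\mathbf{p}}
\def\bz{\mathbf{z}}
\def\be{\mathbf{e}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\bal{{\boldsymbol\alpha}}
\def\bla{{\boldsymbol\lambda}}
\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bL{\mathbb{L}}
\def\ri{\mathrm{i}}
\def\iso{Q^3_{\ell,h}}
\def\leaf{\mathcal{P}^4_\ell}

\begin{document}

\title{Isoenergy manifolds of the Kovalevskaya--Sokolov gyrostat\\ and of quadratic Hamiltonians on $e(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classification of isoenergy manifolds obtained by Ryabov and Savushkin for the Kovalevskaya--Sokolov top is extended to all Hamiltonians of degree two on $e(3)^*$ with positive definite kinetic energy. For the Kovalevskaya--Sokolov gyrostat with arbitrary gyrostatic momentum there are exactly six types of regular levels, and an explicit criterion is found for a disconnected level to exist. For the heavy gyrostat with arbitrary parameters there are exactly eleven types. In the whole class there are exactly 38: the space $\bR P^3$, two copies of $S^2{\times}S^1$, and the union of a connected sum of $j$ copies of $S^2{\times}S^1$ with $k$ three-spheres, where $j+k\le 7$. The proofs use real K3 surfaces and do not depend on integrability.

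\medskip
Keywords: Kovalevskaya--Sokolov gyrostat, Euler--Poisson equations, relative equilibria, isoenergy manifolds, real algebraic curves, real K3 surfaces
\end{abstract}

\tableofcontents

\section{Basic relations and formulation of the problem}\label{sec1}

We work on $e(3)^*=\bR^6(\bm,\bal)$ with the Lie--Poisson bracket
\[
\{M_i,M_j\}=\eps_{ijk}M_k,\qquad \{M_i,\alpha_j\}=\eps_{ijk}\alpha_k,\qquad \{\alpha_i,\alpha_j\}=0 .
\]
After rescaling $\bal$, a four-dimensional symplectic leaf takes the form
\[
\leaf=\{\bal^2=1,\ \bm\cdot\bal=2\ell\}.
\]
It is fibred over the Poisson sphere $S^2=\{\bal^2=1\}$. The \emph{isoenergy manifold} of a Hamiltonian $H$ is $\iso=\{H=h\}\cap\leaf$. Throughout, this level is assumed to be nonempty and regular, that is, free of relative equilibria (critical points of $H$ on $\leaf$). Its \emph{type} is its diffeomorphism type.

The Kovalevskaya--Sokolov gyrostat is the integrable system \cite{So} with the Hamiltonian
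\begin{equation}\label{KS}
H=\frac14(M_1^2+M_2^2)+\frac12(M_3-\lambda)^2+\eps_1(\alpha_3M_2-\alpha_2M_3)-\eps_0\alpha_1 .
\end{equation}
This is a polynomial of degree two whose part quadratic in $\bm$ is positive definite. Every such polynomial can be written as
\begin{equation}\label{gen}
H=\frac12\,I^{-1}\bigl(\bm-\bb(\bal)\bigr)\cdot\bigl(\bm-\bb(\bal)\bigr)+W(\bal),
\end{equation}
where $I$ is a constant positive definite symmetric matrix, $\bb$ is an affine vector function, and $W$ is a polynomial of degree at most two. The class \eqref{gen} includes Kirchhoff's problem of a body in a fluid and the heavy gyrostat
\begin{equation}\label{heavy}
H=\frac12\,I^{-1}(\bm-\bla)\cdot(\bm-\bla)+\bc\cdot\bal,\qquad \bla,\bc\in\bR^3 .
\end{equation}

The problem of listing the manifolds $\iso$ goes back to Smale \cite{Sm}; for systems with gyroscopic forces see \cite{Kh}. Write $N_j$ for the connected sum of $j$ copies of $S^2{\times}S^1$, with $N_0=S^3$, and $kN$ for $k$ disjoint copies of $N$. For the top, which is \eqref{KS} with $\lambda=0$, Ryabov and Savushkin \cite{RS} computed all Smale diagrams and Morse indices and obtained the list
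\begin{equation}\label{six}
S^3,\quad 2S^3,\quad \bR P^3,\quad N_1,\quad N_2,\quad N_3 .
\end{equation}
The study of the top was continued in the atlas \cite{KRS} and, for the equivalent system on $so(3,1)$, in \cite{Ki}. For $\eps_1=0$ we have the Kovalevskaya--Yehia gyrostat, whose isoenergy manifolds are described in \cite{KR}. Outside the integrable cases, Gashenenko studied the general heavy body \cite{Ga03} and the heavy gyrostat with $\bla$ parallel to $\bc$ \cite{Ga05}. Axially symmetric Hamiltonians are treated in \cite{KO}. The usual method is to enumerate bifurcation diagrams, and this becomes hard as the number of parameters grows.

Below the problem is solved for all three families \eqref{KS}--\eqref{heavy} without such an enumeration. The list \eqref{six} turns out to be complete for every $\lambda$, and also for a larger family of bodies with no dynamical symmetry (Theorem~\ref{th1}). The heavy gyrostat has exactly eleven types (Theorem~\ref{th2}). The full class \eqref{gen} has exactly 38 types, namely $\bR P^3$, $2N_1$, and $N_j\sqcup kS^3$ with $j+k\le7$ (Theorem~\ref{th3}).

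The type of $\iso$ is determined by a curve cut out on the Poisson sphere by a quartic surface. All such curves were classified by Gudkov and Shustin \cite{GS} (see also \cite{DK}), and they have up to ten ovals. We show that positivity of the kinetic energy lowers this number to eight and imposes no other restriction on the type of $\iso$. The method of studying real curves through K3 double covers and their lattices is due to V.\,M.~Kharlamov and Nikulin \cite{Ni,DK}. It was applied to curves on quadrics in \cite{NS}.

\section{Effective potential and regions of possible motion}\label{sec2}

For the Hamiltonian \eqref{gen} put
\begin{equation}\label{F}
E=I\bal\cdot\bal,\qquad \Lambda=2\ell-\bb\cdot\bal,\qquad R=2(h-W),\qquad F=\Lambda^2-RE .
\end{equation}
The minimum of $H$ on the plane $\bm\cdot\bal=2\ell$ is the effective potential $V=W+\Lambda^2/(2E)$, and $F=2E(V-h)$. Thus $\iso$ projects onto the \emph{region of possible motion}
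\[
U=\{\bal\in S^2: F\le0\}.
\]
The level is regular exactly when $0$ is a regular value of $F$ on $S^2$. The components of $\partial U$ are called \emph{ovals}, and $n$ denotes their number. A small change of $F$ changes $U$ by an isotopy.

The fibre of $\iso$ is an ellipse over an interior point of $U$ and a point over $\partial U$. This gives the standard rule \cite{Sm,BF}: if $U=S^2$, then $\iso=\bR P^3$; otherwise each component of $U$ with $j+1$ boundary circles gives a component $N_j$. Also, the compact set
\[
Y=\{H\le h\}\cap\leaf
\]
retracts along the fibres onto a copy of $U$.

\begin{lemma}\label{lem1}
Let $E,\Lambda,R$ be any polynomials of degree at most two such that $E>0$ on $S^2$ and $0$ is a regular value of $\Lambda^2-RE$ on $S^2$. Then, up to a diffeomorphism of $S^2$, the set $\{\Lambda^2-RE\le0\}$ is a region of possible motion for a Hamiltonian \eqref{gen}. The values $\ell,h$ may be prescribed.
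\end{lemma}

\begin{proof}
Homogenize with a variable $\alpha_0$. The form $E$ is positive at the nonzero points of the cone $\bal^2=\alpha_0^2$. By Finsler's lemma it becomes positive definite after adding a multiple of $\bal^2-\alpha_0^2$. A linear map preserving $\bal^2-\alpha_0^2$ then brings it to $\sum_{i=0}^3a_i\alpha_i^2$ with $a_i>0$. This map induces a diffeomorphism of $S^2$, and on $S^2$ we now have $E=\sum_{i=1}^3(a_i+a_0)\alpha_i^2$. This defines $I$. Since constants on $S^2$ are multiples of $\bal\cdot\bal$, equations \eqref{F} can be solved for $\bb$ and $W$.
\end{proof}

The next lemma is the usual consequence of B\'ezout's theorem.

\begin{lemma}\label{lem2}
Let $n\ge1$. Then either $\iso=2N_1$, or $\iso=N_j\sqcup kS^3$ with $j+k+1=n$. If $\deg F\le3$, then the second case holds, with $jk=0$ or $j=k=1$.
\end{lemma}

\begin{proof}
Form the tree whose vertices are the components of $S^2\setminus\partial U$ and whose edges are the ovals. Choose three points off $\partial U$ and draw the circle through them. It meets at least twice each oval that separates two of the points. It meets $\partial U$ in at most $2\deg F$ points. So any three vertices lie in a subtree with at most $\deg F\le4$ edges.

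Hence a path with four edges, if there is one, is the whole tree. Then $U$ consists of two annuli, or of an annulus and two discs, which gives $2N_1$ or $N_1\sqcup2S^3$. If there is no such path, some edge is adjacent to all the others. Let $j$ of them be attached at its end lying in $U$, and $k$ at its other end. Then $\iso=N_j\sqcup kS^3$.

If $\deg F\le3$, there is no path with four edges. If moreover $jk\ne0$, there is a path with three edges, and it must be the whole tree.
\end{proof}

We also need some known facts about K3 surfaces. A real K3 surface is a K3 surface $X$ with an antiholomorphic involution, whose fixed set is $X_\bR$. The lattice $\bL=H_2(X;\bZ)$ is the even unimodular lattice of signature $(3,19)$. The real structure induces an isometry $\iota$ of $\bL$, which sends the class of a curve to minus the class of the conjugate curve. Put $\bL_\pm=\{y\in\bL:\iota y=\pm y\}$. A \emph{root} is a vector of square $-2$.

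\begin{lemma}[{\cite[\S3.10]{Ni}, \cite{DK}}]\label{lem3}
{\rm(i)} The lattices $\bL_+$ and $\bL_-$ have signatures $(1,r-1)$ and $(2,20-r)$, and $\bL_\pm^*/\bL_\pm\cong\bZ_2^{\,d}$, for some $r,d$. One has $\chi(X_\bR)=2r-20$. If $X_\bR\ne\varnothing$, the sum of its Betti numbers is $24-2d$.

{\rm(ii)} If $\bL_+^*$ contains a vector of noninteger square, then $X_\bR$ is the disjoint union of an orientable surface of genus $(22-r-d)/2$ and $(r-d)/2$ spheres.

{\rm(iii)} Conversely, let $\iota$ be an involutive isometry of $\bL$. Let $\omega_\pm\in\bL_\pm\otimes\bR$ and $\kappa\in\bL_-$ satisfy
\[
\omega_+^2=\omega_-^2>0,\qquad \kappa^2>0,\qquad \kappa\cdot\omega_-=0,
\]
and suppose that no root is orthogonal to all three vectors. Then $\iota$ comes from a real K3 surface with period $\omega_++\ri\omega_-$ on which $\kappa$ is ample.
\end{lemma}

Part (iii) is the real version of the global Torelli theorem and of the surjectivity of the period map.

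\section{Relative equilibria and isoenergy manifolds of the Kovalevskaya--Sokolov gyrostat}\label{sec3}

Consider the family
\begin{equation}\label{wide}
H=\sum_{i=1}^3\frac{(M_i-\lambda_i)^2}{2I_i}-\be\cdot\bp,\qquad \bp=\eps_0\bal+\eps_1\bal{\times}\bm ,
\end{equation}
where the constant vectors $\be,\bla$ are orthogonal to an axis of greatest moment of inertia:
\begin{equation}\label{cond}
I_2\ge I_1>0,\qquad I_2\ge I_3>0,\qquad e_2=\lambda_2=0 .
\end{equation}
The Hamiltonian \eqref{KS} corresponds to $I={\rm diag}(2,2,1)$, $\be=(1,0,0)$, $\bla=(0,0,\lambda)$. The passage from $\bal$ to $\bp$ is the Poisson map to $so(3,1)^*$ found in \cite{KST}. Assume for now that $\eps_0\eps_1\ne0$, and put
\[
\bz=\bp+\ri\eps_1\bm,\qquad \rho=\eps_0+2\ri\eps_1\ell .
\]

\begin{lemma}\label{lem4}
The map $(\bm,\bal)\mapsto\bz$ is a diffeomorphism of $\leaf$ onto the complex sphere $z_1^2+z_2^2+z_3^2=\rho^2$. Under conditions \eqref{cond}, $H$ is invariant under the involution $\sigma:z_2\mapsto-z_2$. It descends to a convex function on $\leaf/\sigma=\bC^2(z_1,z_3)$.
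\end{lemma}

\begin{proof}
For fixed $\bm$ the linear map $\bal\mapsto\bp$ is invertible. Moreover,
\[
z_1^2+z_2^2+z_3^2=(\eps_0+\ri\eps_1\,\bm\cdot\bal)^2+(\bal^2-1)(\eps_0^2+\eps_1^2\bm^2).
\]
Comparing imaginary and then real parts with those of $\rho^2$ proves the first claim.

The variable $z_2$ enters $H$ only through $M_2^2$, and
\[
2\eps_1^2M_2^2=|z_2^2|-\mathop{\rm Re}z_2^2=\max_{|\mu|=1}\mathop{\rm Re}\bigl[(1-\mu)(z_1^2+z_3^2-\rho^2)\bigr].
\]
So $H$ is the maximum over $\mu$ of real polynomials of degree two on $\bC^2$. Their quadratic parts are
\[
\sum_{i=1,3}\left[\Bigl(\frac1{I_i}-\frac1{I_2}\Bigr)\frac{M_i^2}{2}+\frac{|z_i|^2-\mathop{\rm Re}(\mu z_i^2)}{4I_2\eps_1^2}\right]\ge0 .
\]
A maximum of convex functions is convex.
\end{proof}

The fixed set of $\sigma$ is the cylinder
\[
z_1+\ri z_3=\rho\zeta,\qquad z_1-\ri z_3=\rho/\zeta,\qquad z_2=0,\qquad \zeta\in\bC\setminus\{0\}.
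\]
Let $\Phi(\zeta)$ be the restriction of $H$ to it, and put $Y^\sigma=\{\Phi\le h\}$. By symmetry, critical points of $\Phi$ are critical points of $H$. So $h$ is a regular value of $\Phi$.

\begin{lemma}\label{lem5}
$\chi(Y^\sigma)\le4$.
\end{lemma}

\begin{proof}
This is an inequality of Petrovsky--Comessatti type. Write $\zeta=se^{\ri\varphi}$, allowing both signs of $s\in\bR\setminus\{0\}$. Then
\[
G=s^2(\Phi-h)=\sum_{m=0}^4c_m(\varphi)s^m,
\]
where the $c_m$ are trigonometric polynomials of degree at most two. We have $|\bm|\sim|\rho s/(2\eps_1)|$ as $s\to\infty$, and $|\bm|\sim|\rho/(2\eps_1s)|$ as $s\to0$. So $c_4$ and $c_0$ are positive.

In the variables $s$ and $\tan(\varphi/2)$, the function $G$ defines a form of bidegree $(4,4)$ on $\bR P^1{\times}\bR P^1$. The set $\{G\le0\}$ avoids $s=0,\infty$ and consists of two copies of $Y^\sigma$, one for each sign of $s$. Perturb $G$ slightly so that its complex zero curve is nonsingular. The double cover $y^2=-G$ is then a real K3 surface $X$ with
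\[
\chi(X_\bR)=2\chi(\{G\le0\})=4\chi(Y^\sigma).
\]
Both rulings are real, so their pull-backs lie in $\bL_-$. Their difference has square $-4$. By Lemma~\ref{lem3}(i), $r\le19$, and therefore $4\chi(Y^\sigma)\le18$.
\end{proof}

\begin{theorem}\label{th1}
For all $\eps_0,\eps_1$, every isoenergy manifold of the system \eqref{wide}, \eqref{cond} belongs to the list \eqref{six}. In particular, the family of Kovalevskaya--Sokolov gyrostats has exactly these six types. For $\eps_0\eps_1\ne0$ the type is given by
\[
\iso=\begin{cases}
2S^3,& Y^\sigma=\varnothing,\\
\bR P^3,& Y^\sigma\ne\varnothing,\ \chi(Y^\sigma)=0,\\
N_{m-1},& \chi(Y^\sigma)=m\in\{1,2,3,4\}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Regular levels keep their type under small changes of the parameters, so we may assume $\eps_0\eps_1\ne0$. By Lemma~\ref{lem4}, $Y/\sigma$ is compact and convex.

If $Y^\sigma=\varnothing$, then $Y\to Y/\sigma$ is a trivial double cover. So $U$ has two contractible components, and $\iso=2S^3$.

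Let $Y^\sigma\ne\varnothing$. The quotient map is open and closed, so each component of $Y$ maps onto $Y/\sigma$ and contains $Y^\sigma$. Hence $Y$ and $U$ are connected. By Lemma~\ref{lem5},
\[
\chi(U)=\chi(Y)=2\chi(Y/\sigma)-\chi(Y^\sigma)=2-\chi(Y^\sigma)\ge-2 .
\]
Thus $U$ is a sphere with $\chi(Y^\sigma)\le4$ holes. All six types already occur for \eqref{KS} with $\lambda=0$ \cite{RS}.
\end{proof}

For the gyrostat \eqref{KS} the disconnected levels can be located explicitly. Let $\eps_0,\eps_1>0$ and put
\[
\Theta=(\eps_1^2+\ell^2)\Bigl(4-\frac{\eps_0^2}{\eps_1^4}\Bigr)-4\lambda^2,\qquad
h_*=\ell^2-\eps_1^2-\frac{\eps_0^2}{4\eps_1^2}-\frac{\lambda^2}{2}.
\]

\begin{propos}\label{prop1}
{\rm(i)} The relative equilibria on $\leaf$ are the critical points of $\Phi$ and, when $\Theta>0$, the two points
\begin{equation}\label{d4}
\bp=(2\eps_1^2,\,0,\,0),\qquad \bm=(\eps_0\ell/\eps_1^2,\ \pm\sqrt\Theta,\ 2\lambda).
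\end{equation}

{\rm(ii)} Disconnected levels exist on $\leaf$ if and only if $\Theta>0$, and they are the levels with $h_*<h<\min\Phi$. Hence, whatever $\lambda$ is, they exist for some $\ell$ if and only if $2\eps_1^2>\eps_0$.
\end{propos}

\begin{proof}
The leaf is given by $\bp^2-\eps_1^2\bm^2=\eps_0^2-4\eps_1^2\ell^2$ and $\bp\cdot\bm=2\eps_0\ell$. At a relative equilibrium there are multipliers $\mu_1,\mu_2$ with
\[
-\be=\mu_1\bp+\mu_2\bm,\qquad I^{-1}(\bm-\bla)=\mu_2\bp-\eps_1^2\mu_1\bm .
\]
So the symmetric matrix
\[
\begin{pmatrix}\mu_1&\mu_2\\ \mu_2&-\eps_1^2\mu_1-\frac12\end{pmatrix}
\]
sends $(p_1,M_1)$ to $(-1,0)$ and $(p_2,M_2)$ to zero. If $z_2\ne0$, its image is spanned by $(1,0)$. Then $\mu_2=0$ and $\mu_1=-1/(2\eps_1^2)$, which gives $\bp=2\eps_1^2\be$ and $M_3=2\lambda$. The equations of the leaf now give \eqref{d4}, with $\Theta=M_2^2>0$.

On $\leaf$ we have the identity
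\[
H=h_*+\frac{|\bp-2\eps_1^2\be|^2}{4\eps_1^2}+\frac{(M_3-2\lambda)^2}{4}.
\]
So for $\Theta>0$ the points \eqref{d4} are exactly the points of absolute minimum, and $h_*<\min\Phi$. For $\Theta\le0$ the minimum of $H$ lies on the cylinder. It remains to apply Theorem~\ref{th1}.
\end{proof}

For $\lambda=0$ the points \eqref{d4} form the family $\delta_4$ of \cite{RS}, and $\eps_1^2=\eps_0/2$ is the first separating value found there.

\section{Isoenergy manifolds of the heavy gyrostat}\label{sec4}

For the Hamiltonian \eqref{heavy}, $\Lambda=2\ell-\bla\cdot\bal$ and $R=2(h-\bc\cdot\bal)$ are arbitrary affine functions, and $\deg F\le3$.

\begin{lemma}\label{lem6}
Let $f=2\xi^3+q+l$, where $\xi$ is a linear form, $q$ a quadratic form and $l$ an affine function of $\bal$. If $0$ is a regular value of $f$ on $S^2$, then $\{f\ge0\}$ is isotopic to a region of possible motion of a heavy gyrostat with $I$ arbitrarily close to the identity.
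\end{lemma}

\begin{proof}
Take $\Lambda=1+\delta\xi$, $R=1+2\delta\xi+\delta^3l$ and $E=\bal^2+\delta^2\xi^2+\delta^3q$, with $\delta>0$ small. On $S^2$ we get $F=-\delta^3f+O(\delta^4)$.
\end{proof}

\begin{lemma}\label{lem7}
There is a function $f$ as in Lemma~\ref{lem6} whose zero set has five ovals.
\end{lemma}

\begin{proof}
The polynomial
\[
(\tau-1)^5(5\tau+1)=5\tau^6-24\tau^5+45\tau^4-40\tau^3+15\tau^2-1
\]
is the restriction to the cuspidal cubic $x=\tau^2$, $y=\tau^3$ of
\[
5y^2-24xy+45x^2-40y+15x-1 .
\]
Since $24^2<4\cdot5\cdot45$, the latter polynomial defines an ellipse with the origin inside.

Replace the fivefold root by distinct real numbers $\tau_1,\dots,\tau_5$ near $1$. Choose $\tau_6$ near $-1/5$ so that $\sum1/\tau_i=0$. Then $5\prod(\tau-\tau_i)$ still has no linear term, so it comes from a nearby ellipse. This ellipse surrounds the origin and meets $y^2=x^3$ transversally in six points.

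For small $\eta>0$, the cubic $y^2=x^3-\eta x$ has a closed component inside the ellipse. Its unbounded branch crosses the ellipse transversally in six points, and so has three arcs inside it. Let $x,y$ be affine functions of $\alpha_1,\alpha_2$ that map the unit disc onto the region bounded by the ellipse, and put $f=x^3-\eta x-y^2$. The sphere covers the disc twice, with a fold along the boundary. Each arc lifts to one smooth oval, and the closed component lifts to two.
\end{proof}

\begin{theorem}\label{th2}
The isoenergy manifolds of heavy gyrostats are exactly the following eleven:
\[
\bR P^3,\qquad kS^3\ \ (1\le k\le5),\qquad N_j\ \ (1\le j\le4),\qquad N_1\sqcup S^3 .
\]
Each occurs for an inertia tensor arbitrarily close to a spherical one, hence with the triangle inequalities satisfied.
\end{theorem}

\begin{proof}
After a small perturbation among cubic polynomials, $F=0$ is a nonsingular curve of bidegree $(3,3)$ and genus four on the complexified sphere. Harnack's inequality gives $n\le5$. Lemma~\ref{lem2} then leaves only the listed types.

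Take $f$ from Lemma~\ref{lem7} and apply Lemma~\ref{lem6} to $f$ and to $-f$. By Lemma~\ref{lem2}, one of the two complementary regions consists of five discs. So we obtain both $5S^3$ and $N_4$. The function $f=4\alpha_3^3-\alpha_3$ gives $N_1\sqcup S^3$.

In the first two examples perturb $\bc$. This adds a generic linear function to $V$ and makes it a Morse function with distinct critical values. Now $\chi(U)$ changes by $\pm1$ at each critical value. Lowering $h$ from the level $5S^3$ until $U$ is empty, we meet $\chi(U)=4,3,2$ with $U\ne S^2$. In the list these values belong only to $4S^3$, $3S^3$, $2S^3$. Just above the minimum we have $S^3$. Raising $h$ from the level $N_4$, where $\chi(U)=-3$, we meet $\chi(U)=-2,-1,0$. These give $N_3$, $N_2$, $N_1$. For large $h$ we have $\bR P^3$.
\end{proof}

\section{The number of ovals in the general case}\label{sec5}

The projective complexification of the Poisson sphere is $\Sigma=\bP^1{\times}\bP^1$, with a real structure that interchanges the two rulings. Polynomials of degree at most two on $S^2$ are the real forms of bidegree $(2,2)$ on $\Sigma$. To the triple $E,\Lambda,R$ we assign the surface
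\begin{equation}\label{X}
X:\quad Et^2-2\Lambda t+R=0
\end{equation}
of tridegree $(2,2,2)$ in $\Sigma{\times}\bP^1(t)$. The kinetic energy enters through one fact: since $E>0$, the fibre $t=\infty$ has no real points.

\begin{propos}\label{prop2}
For every Hamiltonian \eqref{gen}, $n\le8$.
\end{propos}

\begin{proof}
Let $n\ge1$. By Bertini's theorem, after a small perturbation of the polynomials $E,\Lambda,R$, both $X$ and the complex curve $E=0$ are nonsingular. Then $X$ is a real K3 surface. On real points \eqref{X} reads $(Et-\Lambda)^2=F$, so $X_\bR$ is the double of $\{F\ge0\}$. The double of a sphere with $m$ holes has genus $m-1$. Hence the sum of the Betti numbers of $X_\bR$ is $2n$. By Lemma~\ref{lem3}(i), $n=12-d$, and we must show that $d\ge4$.

Let $u_1,u_2,u_3\in\bL$ be the classes of the fibres of the three projections to $\bP^1$, with $u_3$ corresponding to $t$. Then
\[
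u_i^2=0,\qquad u_i\cdot u_j=2\quad(i\ne j),\qquad \iota u_1=-u_2,\qquad \iota u_3=-u_3 .
\]
By the Lefschetz hyperplane theorem, $H_2(X)\to H_2((\bP^1)^3)$ is onto. So the $u_i$ are linearly independent modulo~$2$.

We claim that $u_3\equiv w+\iota w \pmod 2$ for some $w\in\bL$. The fibre $T=\{t=\infty\}$ is a torus on which conjugation acts freely and reverses orientation. The quotient is a Klein bottle. Cut it along a two-sided circle whose complement is an annulus. The preimage of this circle consists of two conjugate circles $\gamma,\bar\gamma$, which divide $T$ into two conjugate annuli $Z,\bar Z$. Since $X$ is simply connected, $\gamma$ bounds a chain $B$. Then $w=Z+B+\bar B$ is a cycle modulo~$2$, and $w+\bar w=T$. This proves the claim.

Clearly $u_1+u_2\equiv u_1+\iota u_1 \pmod 2$. A vector of the form $w+\iota w$ is orthogonal to $\bL_-$. Therefore $u_1+u_2$ and $u_3$ have even products with all of $\bL_-$, and
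\[
a=\tfrac12(u_1+u_2),\qquad a'=\tfrac12u_3
\]
lie in $\bL_-^*$. They generate a subgroup $\bZ_2^2$ of $\bL_-^*/\bL_-\cong\bZ_2^{\,d}$. Since $a^2=a\cdot a'=1$ and $a'^2=0$, the discriminant bilinear form, with values in $\mathbb{Q}/\bZ$, vanishes on this subgroup. This form is nondegenerate, so $d\ge4$.
\end{proof}

\section{Realization and the complete list}\label{sec6}

We now construct surfaces \eqref{X} from their lattices. The difficulty is to make $E$ positive. To achieve this we require the fibre $t=\infty$ to split into two conjugate curves, which is a condition on the lattice.

Fix $j,k\ge0$ with $j+k\le7$, and put $s=9-j-k\ge2$. In a space of signature $(3,19)$ take an orthogonal basis
\[
f_1,\dots,f_{2j+2},\qquad g_1,\dots,g_{2k+2},\qquad x_1,x_1',\dots,x_s,x_s',
\]
in which $g_1,x_1,x_1'$ have square $1$ and all other vectors have square $-1$. Let $\bL$ be generated by the integer vectors with even coordinate sum and by the vector $(\frac12,\dots,\frac12)$, whose square is $-4$. This lattice is even and unimodular.

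Let $\iota$ fix each $f_i$, change the sign of each $g_i$, and interchange $x_i$ with $x_i'$. It preserves $\bL$ because the number of the $g_i$ is even. The lattice $\bL_+$ is the orthogonal sum of the negative definite lattice $D_{2j+2}$ and the lattices $\bZ(x_i+x_i')$. Hence
\begin{equation}\label{rd}
r=2j+2+s=11+j-k,\qquad d=s+2=11-j-k .
\end{equation}
The vector $\frac12(x_1+x_1')\in\bL_+^*$ has square $\frac12$.

Define
\[
\begin{array}{ll}
u_1=g_1+f_1+x_1+x_2,\qquad & u_2=-\iota u_1=g_1-f_1-x_1'-x_2',\\[1mm]
v=f_1+f_2+x_1-x_2, & v'=-\iota v=-f_1-f_2-x_1'+x_2'.
\end{array}
\]
Their products are
\[
u_i^2=0,\quad u_1\cdot u_2=2,\quad v^2=v'^2=-2,\quad v\cdot v'=2,\quad u_i\cdot v=u_i\cdot v'=1\qquad(i=1,2).
\]
Let $S$ be the lattice spanned by these four vectors. Put $u_3=v+v'$ and $\kappa=u_1+u_2$.

\begin{lemma}\label{lem8}
The sublattice $S$ is primitive in $\bL$, and $y\cdot\kappa$ is even for all $y\in S$. No root of $S$ is orthogonal to $\kappa$. If $y\in S$ is a root with $y\cdot\kappa>0$, then $y\cdot u_i\ge0$ for $i=1,2,3$.
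\end{lemma}

\begin{proof}
Let $y=a_1u_1+a_2u_2+bv+b'v'\in\bL$ with rational coefficients. Its $g_2$-coordinate is zero, so all its coordinates are integers. Thus $a_1\pm b$, $a_2\pm b'$ and $a_1+a_2$ are integers. So the four coefficients are all in $\bZ$ or all in $\frac12+\bZ$. The second case is impossible, because
\[
\tfrac12(u_1+u_2+v+v')=g_1+x_1-x_1'
\]
has odd coordinate sum. Hence $S$ is primitive.

For $y\in S$ put $\beta=b+b'$, $\gamma=b-b'$, $m_1=y\cdot u_1=2a_2+\beta$ and $m_2=y\cdot u_2=2a_1+\beta$. These four integers have the same parity, and
\[
y^2=m_1m_2-\beta^2-2\gamma^2,\qquad y\cdot\kappa=m_1+m_2,\qquad y\cdot u_3=m_1+m_2-2\beta .
\]
If they are even, $y^2$ is divisible by $4$. So for a root they are odd, and
\[
m_1m_2=\beta^2+2(\gamma^2-1)\ge\beta^2>0 .
\]
Therefore $m_1,m_2$ have the same sign and $|m_1+m_2|\ge2|\beta|>0$. The remaining claims follow.
\end{proof}

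\begin{propos}\label{prop3}
For $j+k\le7$ there is a Hamiltonian \eqref{gen} whose region of possible motion has $k+1$ components and $j+k+1$ ovals.
\end{propos}

\begin{proof}
\emph{The surface.} The space $(S\cap\bL_+)\otimes\bR$ is spanned by $u_1-u_2$ and $v-v'$, and is negative definite. The space $(S\cap\bL_-)\otimes\bR$ is spanned by $\kappa$ and $u_3$, and has signature $(1,1)$. So each of $(\bL_\pm\cap S^\perp)\otimes\bR$ contains vectors of positive square. Choose such vectors $\omega_\pm$ in generic directions, with equal squares. Since $S$ is primitive, the vectors of $\bL$ orthogonal to both are exactly those of $S$.

By Lemmas~\ref{lem3}(iii) and~\ref{lem8}, there is a real K3 surface $X$ with involution $\iota$, Picard lattice $S$ and ample class $\kappa$. By Lemma~\ref{lem3}(ii) and \eqref{rd}, $X_\bR$ consists of a surface of genus $k$ and $j$ spheres.

\emph{Three pencils.} The classes $u_1,u_2,u_3$ are primitive and isotropic, and $u_i\cdot\kappa>0$. By Lemma~\ref{lem8} they are nonnegative on all $(-2)$-curves, so they are nef. Each is therefore the fibre class of an elliptic pencil $\pi_i:X\to\bP^1$ \cite[Ch.~2]{Hu}.

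By Riemann--Roch, the roots $v,v'$ are classes of effective divisors $D,D'$. These divisors are irreducible, because $v\cdot\kappa=v'\cdot\kappa=2$ and every curve has positive even degree with respect to $\kappa$. They are distinct and conjugate. So the fibre $D+D'$ of $\pi_3$ is invariant under conjugation, and its real points lie in the finite set $D\cap D'$. Choose a real coordinate $t$ on the base of $\pi_3$ for which this fibre is $t=\infty$.

\emph{The equation.} Conjugation interchanges the pencils $\pi_1$ and $\pi_2$. So $(\pi_1,\pi_2)$ is a real map $X\to\Sigma$. It has degree $u_1\cdot u_2=2$, and it is finite since $\kappa$ is ample.

The map $(\pi_1,\pi_2,\pi_3)$ is birational onto its image. Otherwise the image would be finite and birational over $\Sigma$, hence isomorphic to $\Sigma$, and $u_3$ would be a linear combination of $u_1,u_2$. Since $u_i\cdot u_j=2$ for $i\ne j$, the image has tridegree $(2,2,2)$. So it is given by an equation \eqref{X} with real $E,\Lambda,R$.

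The branch curve of $X\to\Sigma$ is nonsingular, and it has bidegree $(4,4)$ because $X$ is a K3 surface. It is contained in the curve $F=\Lambda^2-RE=0$ of the same bidegree, so the two coincide. A common zero of $E,\Lambda,R$ would be a singular point of this curve, so there is none. Hence the image is the nonsingular double cover $y^2=F$, where $y=Et-\Lambda$, and it is isomorphic to $X$. In particular, $X_\bR$ is the double of $\{F\ge0\}$.

It follows that $\{F\ge0\}$ consists of $j$ discs and a sphere with $k+1$ holes. So there are $j+k+1$ ovals. They cut $S^2$ into $j+k+2$ parts, of which $k+1$ form $\{F\le0\}$.

\emph{Positivity.} Each zero of $E$ on $S^2$ gives a real point of the fibre $t=\infty$. So $E$ has finitely many zeros on $S^2$ and does not change sign. Multiplying \eqref{X} by $-1$ if necessary, assume $E\ge0$. Replace $E$ by $E+\eta$ with small $\eta>0$. This changes $\{F\le0\}$ only by an isotopy, and now Lemma~\ref{lem1} applies.
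\end{proof}

\begin{theorem}\label{th3}
The isoenergy manifolds of Hamiltonians \eqref{gen} are exactly the following $38$:
\[
\bR P^3,\qquad 2N_1,\qquad N_j\sqcup kS^3\quad(j,k\ge0,\ \ j+k\le7).
\]
Each of them occurs for any prescribed area constant $\ell$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem2} and Proposition~\ref{prop2} exclude all other manifolds. The type $\bR P^3$ occurs for large $h$. By Lemma~\ref{lem2}, the region in Proposition~\ref{prop3} gives $N_j\sqcup kS^3$, except that for $(j,k)=(2,1)$ it could give $2N_1$. We realize these two types directly.

Let $E=1+\alpha_3^2$, and let $f$ be a real polynomial in $\alpha_3$ of degree at most four. Choose a real affine function $\Lambda(\alpha_3)$ with $\Lambda(\ri)^2=f(\ri)$. Then $R=(\Lambda^2-f)/E$ is a polynomial of degree at most two, and $F=f$. For
\[
f=(4\alpha_3^2-1)(2\alpha_3^2-1)
\]
the region $U$ consists of two annuli, which gives $2N_1$.

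Next take $f=-\alpha_3^2(4\alpha_3-1)(2\alpha_3-1)$ and subtract $\eta(\alpha_1^2-\alpha_2^2)$ from $R$, with $\eta>0$ small. In terms of the longitude $\varphi$,
\[
F=f(\alpha_3)+\eta(1-\alpha_3^4)\cos2\varphi .
\]
Zero is a regular value. The set $\{F>0\}$ consists of a band close to $\frac14<\alpha_3<\frac12$ and of two thin discs along the arcs of the equator where $\cos2\varphi>0$. So $U$ consists of a disc and a sphere with three holes, which gives $N_2\sqcup S^3$.

The last assertion follows from Lemma~\ref{lem1}.
\end{proof}

The three classifications are compared in Table~1.

\begin{center}
\small
Table 1. Regular isoenergy manifolds\\[2mm]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|c|}
\hline
Family & $\max n$ & Types other than $\bR P^3$ & Total\\
\hline
\eqref{KS}; also \eqref{wide} with \eqref{cond} & 4 & $S^3,\ 2S^3,\ N_1,\ N_2,\ N_3$ & 6\\
\hline
Heavy gyrostat \eqref{heavy} & 5 & $S^3,\dots,5S^3,\ N_1,\dots,N_4,\ N_1\sqcup S^3$ & 11\\
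\hline
All Hamiltonians \eqref{gen} & 8 & $2N_1,\ N_j\sqcup kS^3\ (j+k\le7)$ & 38\\
\hline
\end{tabular}
\end{center}

In particular, every regular level of a Hamiltonian \eqref{gen} satisfies the sharp bound $b_0(\iso)+b_1(\iso)\le8$. Note that in Theorem~\ref{th3} the matrix $I$ is only required to be positive definite, and that the proof of Proposition~\ref{prop3} does not give explicit coefficients. It remains open here which of the 38 types occur in integrable systems, and how many survive if the triangle inequalities are imposed on $I$.

\end{document}
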